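\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Span}[1]{\langle #1 \rangle}
\newcommand{\SY}{{\mathbb{SY}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Pieri-type formulas via a reflection]
{Pieri-type formulas for maximal isotropic Grassmannians via a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the Pieri-type formulas of Hiller and Boe, in the odd orthogonal
and symplectic cases at once, from one linear equivalence on the projective
line.
We add a hyperbolic plane to the ambient space and follow the class of a
single Schubert variety as its flag is carried to a reflected flag.
The multiplicities count subwords of a palindrome, and each factor of 2 in
that count is a choice between the two copies of a letter.
\end{abstract}

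\maketitle

\section*{Introduction}

This paper gives a short proof of the rule for multiplying by a special
Schubert class on a Grassmannian $G$ of maximal isotropic subspaces.
We embed $G$ in the next larger Grassmannian of the same type, as a fixed
component of an action of ${\mathbb C}^\times$.
Pushing a class forward and restricting it back to $G$ multiplies it by a
generating function for the special classes.
The same operation can be computed by moving a flag in $2n+1$ elementary
steps, each of which either leaves a diagram alone or removes one box.
Comparing the two answers gives the formula.

The shortest proofs we know of in the literature use triple intersections.
Sottile~\cite{Sottile} gave such a proof, and Buch, Kresch, and
Tamvakis~\cite[\S 5]{BKT} gave a shorter one that applies to all isotropic
Grassmannians (see also~\cite{BR,LR}).
After invoking duality and Kleiman's transversality theorem, these proofs
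find equations for the variety swept out by the subspaces in an intersection
of two opposite Schubert varieties, compute its dimension and degree, and
show that a general vector in it lies in just one of those subspaces.
None of these steps occurs here.
Nor do we use the classical Pieri formula, a Chevalley or Giambelli formula,
or a presentation of the cohomology ring.
Beyond the Schubert decomposition, we need only the formal properties of
${\mathbb C}^\times$-equivariant cohomology, without localization.
A single count then gives both the vanishing and the multiplicities.

Hiller and Boe~\cite{HB} first obtained the formulas, starting from
Chevalley's formula, and Pragacz and Ratajski~\cite{PR} derived them from
the Leibniz rule for divided differences.
They also follow from Morris's rule for Schur $Q$-functions~\cite{Morris},
once those functions are identified with Schubert classes~\cite{Pragacz}.
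Recently Samuel~\cite{Samuel} has proved much more general Pieri rules, using
the left Weyl group action to identify ordered products of Bruhat operators.

Our ingredients are known.
The elementary step, Lemma~\ref{lem:step}, is the standard action of a simple
reflection on equivariant Schubert classes~\cite{Brion,Knutson}, and we prove
it by the construction of~\cite{BGG,Demazure}.
The palindromic product~\eqref{eq:R} is the one with which Fomin and
Kirillov~\cite{FK} generate Schur $P$-functions.
That a matrix element of a composite of wall-crossings is an operator of cup
product is a principle of Maulik and Okounkov~\cite[Ch.~4]{MO}.
For ordinary Grassmannians see~\cite{GKS}, and for the symplectic crossing
matrices see~\cite{HKZ}.
Our contribution is the observation that these ideas, reduced to one
${\mathbb C}^\times$-action and one chain of flags, give a direct proof of the
Hiller--Boe formulas.

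Section~1 states the formulas and deduces them from three lemmas.
The two geometric lemmas are proved in Section~2, and the combinatorial one
in Section~3.

\section{Maximal isotropic Grassmannians}

Let $V$ be a complex vector space with a non-degenerate bilinear form $\beta$.
In the {\em orthogonal case}, $\beta$ is symmetric, $\dim V=2n+1$, and we set
$\gamma:=1$.
In the {\em symplectic case}, $\beta$ is alternating, $\dim V=2n$, and we set
$\gamma:=2$.
Let $G$ be the variety of $n$-dimensional isotropic subspaces of $V$.
A {\em flag} $F$ is a chain of isotropic subspaces
$$
0=F_{n+1}\subset F_n\subset\cdots\subset F_1,\qquad \dim F_i=n+1-i.
$$
An isotropic vector orthogonal to $H\in G$ lies in $H$, so
$F_i\cap H^\perp=F_i\cap H$.
Computing the rank of $\beta$ on $H\times F_i$ in two ways gives
\begin{equation}\label{eq:perp}
\dim H\cap F_i^\perp\ =\ \dim H\cap F_i+i-1.
\end{equation}

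Let $\SY_n$ be the set of strict partitions
$\lambda:\ n\geq\lambda_1>\cdots>\lambda_l>0$.
We identify $\lambda$ with its left-justified diagram, and write $|\lambda|$
for its number of boxes and $\lambda'_i$ for the length of its $i$th column.
The Schubert variety
$$
X_\lambda(F)\ :=\ \{H\in G\mid \dim H\cap F_{\lambda_j}\geq j
\mbox{ for } 1\leq j\leq l\}
$$
is irreducible of codimension $|\lambda|$, and it has a dense open cell on
which $\dim H\cap F_i=\lambda'_i$ for all $i$.
The classes $\sigma_\lambda:=[X_\lambda(F)]$ form a ${\mathbb Z}$-basis of
$H^*G$.
This is the Schubert decomposition; see for instance~\cite[\S 4]{BKT}.
(In~\cite{Sottile}, $\lambda$ is padded with negative entries.
By~\eqref{eq:perp}, the conditions they impose are redundant.)
The {\em special class} $\sigma_m$ is that of a single row of $m$ boxes.
The customary names for $\sigma_\lambda,\sigma_m$ are $P_\lambda,p_m$ in the
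orthogonal case and $Q_\lambda,q_m$ in the symplectic case.

Call $\lambda/\mu$ a {\em skew row} if $\mu\subset\lambda$ and no column
contains two boxes of $\lambda/\mu$.
Its {\em components} are formed by joining boxes that have at least a vertex
in common.
Let $\delta(\lambda/\mu)$ be the number of components, and
$\varepsilon(\lambda/\mu)$ the number of them that avoid the first column.

\begin{thm}[Pieri-type Formula]\label{thm:pieri}
Let $\mu\in\SY_n$ and $1\leq m\leq n$. Then
$$
P_\mu\cdot p_m\ =\ \sum_\lambda 2^{\delta(\lambda/\mu)-1}P_\lambda
\qquad\mbox{and}\qquad
Q_\mu\cdot q_m\ =\ \sum_\lambda 2^{\varepsilon(\lambda/\mu)}Q_\lambda,
$$
both sums being over the $\lambda\in\SY_n$ for which $\lambda/\mu$ is a skew
row with $m$ boxes.
\end{thm}

We use equivariant cohomology for $T={\mathbb C}^\times$; see~\cite{AF}.
For a smooth $T$-variety $M$, the ring $H^*_TM$ is, in any bounded range of
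degrees, the ordinary cohomology of the bundle
$({\mathbb C}^{N+1}\setminus 0)\times_TM$ over ${\mathbb P}^N$ with $N$ large.
Thus $T$-stable subvarieties have classes, and pullback, pushforward, and the
projection formula work as usual.
Let $z$ be the first Chern class of the character of weight 1.
If $T$ acts trivially on $M$, then $H^*_TM=(H^*M)[z]$, and subvarieties have
their ordinary classes.
If $T$ acts on ${\mathbb P}^1$ by $s\mapsto t^ks$, then the coordinate $s$ is
an equivariant rational section of the trivial line bundle of weight $k$, so
\begin{equation}\label{eq:line}
[0]-[\infty]\ =\ kz\qquad\mbox{in } H^*_T{\mathbb P}^1.
\end{equation}

Form the orthogonal sum $\widehat V:=V\oplus\Span{a,b}$, where $a$ and $b$ are
isotropic and $\beta(a,b)=1$.
Let $\widehat G$ be its Grassmannian of maximal isotropic subspaces.
Let $T$ act trivially on $V$, and by $t\cdot a=t^{-1}a$ and $t\cdot b=tb$.
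The embedding
$$
\iota\colon G\longrightarrow\widehat G,\qquad H\longmapsto H+\Span{a},
$$
is equivariant for the trivial action on $G$.
If $E$ is a $T$-stable flag in $\widehat V$ and $\nu\in\SY_{n+1}$, write
$[\nu]_E\in H^*_T\widehat G$ for the class of $X_\nu(E)$.
Extend this notation linearly to formal ${\mathbb Z}[z]$-linear combinations
of elements of $\SY_{n+1}$.

Fix a flag $F$ in $V$. It gives two $T$-stable flags in $\widehat V$,
$$
F^a_i:=F_i+\Span{a}\quad\mbox{and}\quad F^b_i:=F_i+\Span{b}
\qquad(1\leq i\leq n+1).
$$
The first is suited to $\iota_*$ and the second to $\iota^*$.
For $\mu\in\SY_n$, set $\widehat\mu:=(n+1,\mu_1,\mu_2,\ldots)$, so that
$\widehat\mu'_i=\mu'_i+1$ for $1\leq i\leq n+1$.

\begin{lemma}\label{lem:ends}
Let $\mu\in\SY_n$ and $\lambda\in\SY_{n+1}$. Then
\begin{enumerate}
\item $\iota_*\sigma_\mu=[\widehat\mu]_{F^a}$.
\item $\iota^*[\lambda]_{F^b}$ equals $\sigma_\lambda$ if $\lambda\in\SY_n$,
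and is $0$ otherwise.
\end{enumerate}
\end{lemma}

To pass between the two flags, define ${\mathbb Z}[z]$-linear operators
$u_1,\ldots,u_{n+1}$ as follows.
If $i$ is a part of $\nu\in\SY_{n+1}$ and $i-1$ is not, then $u_i\nu$ is
obtained from $\nu$ by removing the last box of the row of length $i$.
Otherwise $u_i\nu:=0$.
(Zero never counts as a part.)
Set
\begin{equation}\label{eq:R}
R\ :=\ (1+zu_{n+1})\cdots(1+zu_2)\,(1+\gamma zu_1)\,
(1+zu_2)\cdots(1+zu_{n+1}).
\end{equation}

\begin{lemma}\label{lem:move}
For every $\nu\in\SY_{n+1}$, we have $[\nu]_{F^a}=[R\nu]_{F^b}$.
\end{lemma}

For a skew row, let $c(\lambda/\mu)$ be $2^{\delta(\lambda/\mu)}$ in the
orthogonal case and $2^{\varepsilon(\lambda/\mu)+1}$ in the symplectic case.
This is twice the multiplicity claimed in Theorem~\ref{thm:pieri}.

\begin{lemma}\label{lem:count}
Let $\lambda,\mu\in\SY_n$.
The coefficient of $\lambda$ in $R\widehat\mu$ is
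$c(\lambda/\mu)\,z^{n+1-|\lambda/\mu|}$ if $\lambda/\mu$ is a (possibly empty)
skew row, and is $0$ otherwise.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pieri}]
The three lemmas give, in $(H^*G)[z]$,
\begin{equation}\label{eq:main}
\iota^*\iota_*\sigma_\mu\ =\ \iota^*[R\widehat\mu]_{F^b}\ =\
\sum_{\lambda/\mu\ \mathrm{skew\ row}}
c(\lambda/\mu)\,z^{n+1-|\lambda/\mu|}\,\sigma_\lambda .
\end{equation}
When $\mu$ is empty, the only skew row with $m$ boxes is the single row, and
it has $c=2$.
So the coefficient of $z^{n+1-m}$ in $\iota^*\iota_*1$ is $2\sigma_m$.

Since $\sigma_\mu=\iota^*[\mu]_{F^b}$, the projection formula gives
$\iota_*\sigma_\mu=[\mu]_{F^b}\cdot\iota_*1$, and hence
$$
\iota^*\iota_*\sigma_\mu\ =\ \sigma_\mu\cdot\iota^*\iota_*1 .
$$
Comparing the coefficients of $z^{n+1-m}$ here and in~\eqref{eq:main}, we find
that $2\sigma_\mu\sigma_m=\sum c(\lambda/\mu)\sigma_\lambda$, summed over the
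skew rows with $m$ boxes.
As $H^*G$ is torsion-free, we may divide by 2.
\end{proof}

\begin{ex}
Take $n=4$, $\mu=32$, and $m=2$, the example used in~\cite{Sottile}.
Then $\widehat\mu=532$.
The products $u_5u_3u_2$ and $u_3u_2u_5$ send it to $421$, and each occurs
twice in the expansion of $R$, as either copy of $u_2$ may be used.
The products $u_5u_1u_2$ and $u_1u_2u_5$ send it to $43$, and each occurs
once, with the factor $\gamma$.
Thus $2\sigma_{32}\sigma_2=4\sigma_{421}+2\gamma\sigma_{43}$, that is,
$$
P_{32}\cdot p_2=2P_{421}+P_{43}\qquad\mbox{and}\qquad
Q_{32}\cdot q_2=2Q_{421}+2Q_{43}.
$$
\end{ex}

\section{The Schubert classes of two flags}

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
(1) The first condition defining $X_{\widehat\mu}(F^a)$ says that a point
$L\in\widehat G$ contains $a$.
Equivalently, $L=\iota(H)$ for some $H\in G$.
As $\dim\iota(H)\cap F^a_i=\dim H\cap F_i+1$, the other conditions say that
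$H\in X_\mu(F)$.

(2) Let $U:=\{L\in\widehat G\mid b\notin L\}$, a $T$-stable open set
containing $\iota(G)$.
If $\lambda_1=n+1$, then $X_\lambda(F^b)$ misses $U$, so its class restricts
to $0$.

Suppose $\lambda\in\SY_n$.
If $L\in U$, then $L\not\subset b^\perp$ by maximality, so $L\cap b^\perp$
projects isomorphically onto an isotropic $n$-plane $\rho(L)$ in
$b^\perp/\Span{b}=V$.
This defines a $T$-invariant morphism $\rho\colon U\to G$ with
$\rho\circ\iota=\mathrm{id}$.
It is a submersion, because it commutes with the isometries of $V$ and these
act transitively on $G$.
The projection identifies $L\cap F^b_i$ with $\rho(L)\cap F_i$, so
$U\cap X_\lambda(F^b)=\rho^{-1}X_\lambda(F)$.
Therefore $\iota^*[\lambda]_{F^b}=\iota^*\rho^*\sigma_\lambda=\sigma_\lambda$.
\end{proof}

For Lemma~\ref{lem:move}, we change a flag one subspace at a time.
Let $E$ be a $T$-stable flag in $\widehat V$, and put $E_0:=E_2^\perp$.
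Fix $i$ with $1\leq i\leq n+1$.
The flags that agree with $E$ except possibly at $E_i$ correspond to the
isotropic lines in $E_{i-1}/E_{i+1}$.
They form a curve $C\simeq{\mathbb P}^1$, which is a smooth conic when $i=1$
in the orthogonal case, and a line otherwise.

\begin{lemma}\label{lem:step}
Suppose that $s\mapsto E(s)$ is an isomorphism ${\mathbb P}^1\to C$ with
$t\cdot E(s)=E(t^ks)$. Then, for every $\nu\in\SY_{n+1}$,
$$
[\nu]_{E(0)}\ =\ [(1+kzu_i)\nu]_{E(\infty)} .
$$
\end{lemma}

\begin{proof}
Consider the $T$-stable subvariety
$$
\Xi\ :=\ \{(s,L)\mid L\in X_\nu(E(s))\}\ \subset\
{\mathbb P}^1\times\widehat G,
$$
and let $\pi$ be the projection to $\widehat G$.
By Witt's theorem, the isometries that preserve all members of the flag $E$
other than $E_i$ act transitively on $C$.
So $\Xi\to{\mathbb P}^1$ is a fibre bundle with fibres $X_\nu(E(s))$.
Pulling~\eqref{eq:line} back to $\Xi$ and pushing it forward by $\pi$ gives
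$$
[\nu]_{E(0)}-[\nu]_{E(\infty)}\ =\ kz\,\pi_*[\Xi].
$$
It remains to see that $\pi_*[\Xi]=[u_i\nu]_{E(\infty)}$.

If $u_i\nu=0$, then either $i$ is not a part of $\nu$, or both $i$ and $i-1$
are parts.
The Schubert condition on $E_i(s)$ is absent in the first case, and follows
from the condition on $E_{i-1}$ in the second.
Thus $\Xi={\mathbb P}^1\times X_\nu(E)$ and $\pi_*[\Xi]=0$.

Otherwise, let $i=\nu_j$.
Since $i$ is not a part of $u_i\nu$, the variety $Y:=X_{u_i\nu}(E(s))$ does
not depend on $s$.
It contains $\pi(\Xi)$ and has the same dimension as $\Xi$.
For $L$ in its open cell,
$$
\dim L\cap E_{i+1}=j-1\qquad\mbox{and}\qquad\dim L\cap E_{i-1}=j,
$$
where for $i=1$ the second equality follows from the first by~\eqref{eq:perp}.
So $(s,L)\in\Xi$ exactly when $E_i(s)$ contains $L\cap E_{i-1}$, that is, when
$E_i(s)$ is the isotropic subspace $E_{i+1}+(L\cap E_{i-1})$.
This holds for exactly one $s$, and hence $\pi_*[\Xi]=[Y]$.
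\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
Write $F_i=\Span{e_i,\ldots,e_n}$.
In the orthogonal case, choose also $e_0\in V$ orthogonal to $F_1$ with
$\beta(e_0,e_0)=1$.
The members of $F^a$ are spanned by the initial segments of the list
$(a,e_n,\ldots,e_1)$.
Move $a$ to the right end of the list one place at a time, replace it by $b$,
and move $b$ back to the left end.
The result is $F^b$.
Each of these $2n+1$ steps changes one subspace $E_i$ of the flag, from $s=0$
to $s=\infty$ in the following families:
$$
\begin{array}{ll}
E_i(s)=F_i+\Span{a+se_{i-1}}& \mbox{for } i=n+1,\ldots,2;\\[6pt]
E_1(s)=F_1+\Span{a+se_0-\frac12s^2b}\quad&\mbox{in the orthogonal case,}\\[2pt]
E_1(s)=F_1+\Span{a+sb}&\mbox{in the symplectic case;}\\[6pt]
E_i(s)=F_i+\Span{e_{i-1}+sb}& \mbox{for } i=2,\ldots,n+1.
\end{array}
$$
The group $T$ acts by $s\mapsto t^\gamma s$ in the middle step and by
$s\mapsto ts$ in all the others.
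Applying Lemma~\ref{lem:step} to the steps in turn produces the factors of
$R$, from right to left.
\end{proof}

\section{Subwords and skew rows}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Expand $R$ as a sum over the subwords of the palindrome
$$
u_{n+1}\cdots u_2\,u_1\,u_2\cdots u_{n+1},
$$
where a subword is a choice of positions.
Record a diagram $\nu$ by its column lengths, with $\nu'_{n+2}=0$.
The elements of $\SY_{n+1}$ correspond to the integer sequences in which
every difference $d_i:=\nu'_i-\nu'_{i+1}$, for $1\leq i\leq n+1$, is $0$
or $1$.
The letter $u_i$ shortens column $i$ by one, and gives $0$ if some difference
then leaves $\{0,1\}$.
The difference $d_i$ is lowered by $u_i$, raised by $u_{i+1}$, and unchanged
by all other letters.

No $u_{i+1}$ lies between the two copies of $u_i$, so a subword using both
copies acts as $0$.
A subword sending $\widehat\mu$ to $\lambda$ therefore has distinct letters,
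say the $u_i$ with $i\in I$.
Then $\lambda'_i=\mu'_i$ for $i\in I$, and $\lambda'_i=\mu'_i+1$ for the other
$i\leq n+1$.
So $\lambda/\mu$ is a skew row, and $I$ is the set of its empty columns among
$1,\ldots,n+1$.

Conversely, let $\lambda/\mu$ be a skew row, let $I$ be this set, and apply
to $\widehat\mu$ a subword made of one copy of $u_i$ for each $i\in I$.
The result is $\lambda$ if every $d_i$ stays in $\{0,1\}$, and is $0$ if not.
If $i$ and $i+1$ are not both in $I$, then $d_i$ changes at most once, from its
value for $\widehat\mu$ to its value for $\lambda$, and imposes no condition.
If both are in $I$, then $u_i$ must act before $u_{i+1}$ when $d_i$ starts
at $1$, and after it when $d_i$ starts at $0$.
Every copy of $u_i$ lies between the two copies of $u_{i+1}$, so this
condition prescribes the copy of $u_{i+1}$ and nothing else.
As $u_1$ has only one copy, what remains is a free choice between the two
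copies of $u_{i+1}$ for each $i\geq 1$ with $i\notin I$ and $i+1\in I$.

Since $n+1\in I$, there is one such $i$ for each maximal run of occupied
columns of $\lambda/\mu$.
These runs are the components, because boxes of $\lambda/\mu$ in columns $i$
and $i+1$ lie in rows $\lambda'_i$ and $\lambda'_{i+1}$, which differ by at
most one.
Hence exactly $2^{\delta(\lambda/\mu)}$ subwords send $\widehat\mu$
to $\lambda$.

Each of them appears in $R$ with coefficient
$z^{|I|}=z^{n+1-|\lambda/\mu|}$, multiplied by $\gamma$ if $1\in I$.
This settles the orthogonal case.
It settles the symplectic case too, since $\varepsilon=\delta$ when $1\in I$
and $\varepsilon=\delta-1$ when $1\notin I$.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item
The palindrome is a reduced word for the reflection in the Weyl group of
$\widehat V$ that exchanges the lines $\Span{a}$ and $\Span{b}$.
The two cases of the theorem differ only in the weight $\gamma$ of its middle
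letter, which belongs to a short root in the orthogonal case and to a long
root in the symplectic case.

\item
The class $\iota^*\iota_*1$ is the equivariant Euler class of the normal
bundle of $G$ in $\widehat G$.
There was no need to identify this bundle or its Chern classes, because the
case of~\eqref{eq:main} in which $\mu$ is empty computes them.
\end{enumerate}

\end{document}
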